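\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{A-\arabic{assumption}}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ent}{\mathsf{H}}
\newcommand{\He}{^{\mathrm H}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Ec}{E_{\rm cir}}
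\newcommand{\Er}{E_{\rm rad}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Energy Cost of Precoding:\\ Limits to Reducing Complexity in Massive MIMO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Massive multiple-input multiple-output (MIMO) systems save radiated energy by spending computation. Low-complexity precoders, such as truncated polynomial expansion (TPE), avoid matrix inversion, but they still apply a dense matrix to every symbol vector. We ask whether some other code or algorithm could avoid this cost, and we show that none can, up to logarithmic factors.

We consider an arbitrary digital transmitter with a fixed schedule, laid out in $d=2$ or $d=3$ dimensions, and measure its energy by the distance that its bits travel. If the channel information supplied per data bit is bounded, an array gain $\cG$ requires a circuit energy of $\cG^{2/d}$ per data bit, up to logarithmic factors. This holds for all numbers of antennas and users, all coherence periods and block lengths, and any bit error rate below one half. The exponent is attained. Consequently, serving $K$ users at a fixed rate and fixed total power costs about $K^2$ per channel use in the plane and $K^{5/3}$ in space, and TPE precoding meets both limits. We also determine, up to logarithmic factors, the minimum total energy per bit when antennas and users are unlimited.
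\end{abstract}

\section{Introduction}

A base station (BS) with $M$ antennas can serve $K$ user terminals (UTs) at the same time, and it can reduce the radiated energy per bit in proportion to $1/M$ \cite{Marzetta,Ngo}. The price is paid in signal processing. Regularized zero-forcing (RZF) precoding \cite{Peel} takes on the order of $K^2M$ operations per coherence period, followed by $MK$ operations per channel use. M\"uller, Kammoun, Bj\"ornson, and Debbah \cite{Mueller} removed the first cost by replacing the matrix inverse with a polynomial. Their TPE precoder of order $J$ needs only $2J-1$ matrix-vector products per channel use, and one of its stated aims is energy-efficient hardware.

The second cost remains, even for maximum ratio transmission (MRT). It enters the power consumption models that are used to dimension networks \cite{Bjornson15}, and it motivates analog beamforming architectures \cite{Nerini}. In these works it is the operation count of particular algorithms. Bj\"ornson and Larsson \cite{Bjornson18} asked how energy-efficient a wireless system can become, and found that the answer depends strongly on the consumption model. To our knowledge, no lower bound has been available that applies to every multi-antenna transmitter.

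Counting the operations of known precoders cannot provide such a bound. When symbols are processed in blocks, fast matrix multiplication \cite{Schoenhage} uses polynomially fewer than $MK$ operations per channel use. Moreover, a transmitter is not required to multiply matrices at all. It may use any nonlinear code, provided that the UTs can decode.

Physical models of computation offer another route. In Thompson's model \cite{Thompson} and in Grover's information-friction model \cite{Grover}, memory takes up space and moving a bit costs energy in proportion to the distance. These models give lower bounds for channel encoders and decoders \cite{ElGamal,Grover,Blake}. Those results are the closest to ours. They concern single-antenna links, and they are driven by a vanishing error probability or a vanishing gap to capacity. There are also tight results for exact matrix multiplication, on area and time \cite{Savage}, on energy in the plane \cite{Gianinazzi}, and on time in three dimensions \cite{Stout}. They assume that a prescribed function is computed, so they do not constrain a transmitter.

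In this paper, we determine the tradeoff between radiated energy and circuit energy in the Rayleigh fading downlink, up to logarithmic factors. For planar circuits the result reads, in normalized units,
\[
(\text{radiated energy per bit})\times(\text{circuit energy per bit})\gtrsim 1 .
\]
In three dimensions the second factor is raised to the power $3/2$. Theorem~\ref{th:main} is the converse, and Theorem~\ref{th:ach} shows that both exponents are attained. It follows that the per-symbol cost left in place by \cite{Mueller} is essentially unavoidable.

The converse has three steps. First, we cut the circuit into pieces that exchange little information and hence act as separate transmitters, each with limited channel knowledge. Second, a transportation inequality shows that each piece can give a large gain to only a few UTs. Third, we bound the rate to those UTs by an induction over length scales. The induction rests on a comparison inequality for Gaussian matrices, which reduces the effective number of UTs each time a piece is subdivided.

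\subsection{Notation}
Vectors and matrices are set in bold. The Frobenius, spectral, and nuclear norms are $\|\cdot\|$, $\|\cdot\|_2$, and $\|\cdot\|_*$, and $\ip{\mathbf A}{\mathbf B}=\operatorname{Re}\tr(\mathbf A\He\mathbf B)$. A random array is \emph{standard} if its entries are independent $\mathcal{CN}(0,1)$, and its law is denoted by $\gamma$. A \emph{frame} is a matrix with orthonormal columns. Entropy $\ent$, mutual information $I$, and relative entropy $D$ are in nats. The positive constants $c$ and $C$ may change from line to line.

\section{System Model}
This section describes the channel and the class of transmitters.

\subsection{Transmission Model}
In channel use $t=1,\ldots,n$, the BS sends $\mathbf x(t)\in\mathbb C^M$ and UT $k$ receives
\begin{equation}
y_k(t)=\bh_k(t)\He\mathbf x(t)+n_k(t),
\end{equation}
where the noise samples are independent $\mathcal{CN}(0,\sigma^2)$. The fading model is that of \cite{Mueller}.

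\begin{assumption}\label{as:channel}
The channel uses are divided into coherence periods of arbitrary lengths. The vector $\bh_k(t)\sim\mathcal{CN}(\mathbf 0,\bPhi)$ is constant within a period and independent across UTs and periods.
\end{assumption}

The BS has $N$ independent uniform data bits $w_1,\ldots,w_N$, and bit $i$ is addressed to UT $k(i)$. A UT estimates its bits from its received signal. It may also use all channel realizations and any randomness used by the BS, and its complexity is not restricted. The \emph{bit error rate} is the error probability averaged over the $N$ bits.

\subsection{Model of the Transmitter Circuit}
We use a grid version of the model in \cite{Thompson,Grover}.

\begin{assumption}\label{as:circuit}
The transmitter is a finite set of nodes in $\mathbb Z^d$, with $d\in\{2,3\}$. Each node has a register of $S\ge1$ bits, initially zero. The circuit executes a fixed finite sequence of operations of the following kinds.
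\begin{itemize}
\item \emph{Hop:} a node sends one bit, a function of its register, to an adjacent node.
\item \emph{Read:} a node receives a data bit. Each data bit is read once.
\item \emph{Load:} a node receives one bit that is an arbitrary function of all past and future channel realizations.
\item \emph{Update:} a node applies a function to its register.
\item \emph{Emit:} a node sets a sample $x_m(t)$ to a complex-valued function of its register. Each sample is set at most once, and unset samples are zero.
\end{itemize}
A node that receives a bit replaces its register by a function of the old contents and that bit. All these functions are arbitrary and may differ between operations. They may depend on a random seed that is independent of the data, the channels, and the receiver noise. Hops, reads, and loads cost one unit each. Updates and emissions are free.
\end{assumption}

Sending a bit over a wire of length $\ell$ thus costs $\ell$ units. The model favors the transmitter in several ways. Area and delay are unlimited, local logic is free, and any node may drive any antenna. The loaded bits may describe the RZF matrix itself, whose computation is then not charged. Channel estimation errors are covered by the seed.

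We characterize a transmitter by
\begin{equation}
\Er=\frac1N\sum_{t=1}^n\E\|\mathbf x(t)\|^2,\qquad
\Ec=\frac{\text{total cost}}{N},\qquad
\Lambda=\frac{\text{number of loads}}{N}.
\end{equation}
Note that $1+\Lambda\le\Ec$. The \emph{array gain} is
\begin{equation}
\cG=\frac{\sigma^2}{\|\bPhi\|_2\,\Er}.
\end{equation}
It is of order one for a single antenna without channel knowledge, and of order $M$ for MRT.

Suppose that each channel coefficient is described by $b$ bits once per period of $T$ channel uses, and that each UT receives $R_0$ bits per channel use. Then $\Lambda=bM/(R_0T)$. Orthogonal uplink pilots require $T\ge K$. Hence $\Lambda$ is bounded in the regime of \cite{Mueller}, where $M/K$ is bounded.

\section{Complexity Analysis}
In this section we state the lower bound, show that it is attained, and apply it to TPE precoding and to energy efficiency.

\subsection{A Lower Bound for All Transmitters}

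\begin{theorem}\label{th:main}
Let $0<p<\frac12$. Under Assumptions~\ref{as:channel} and \ref{as:circuit}, every transmitter with bit error rate at most $p$ satisfies
\begin{equation}\label{eq:main}
\cG\le C\,S\,(1+\Lambda)^{3/2}\,\Ec^{d/2}\,\ln^3(2S\Ec),
\end{equation}
where $C$ depends only on $p$.
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:proof}.
\end{IEEEproof}

The right-hand side does not involve $M$, $K$, the block length, or the coherence periods. For bounded $S$ and $\Lambda$, it says that $\Ec\ge c\,(\cG/\ln^3\cG)^{2/d}$ for $\cG\ge2$.

\subsection{Precoders That Meet the Bound}
The bound is attained with imperfect channel knowledge. As in \cite{Mueller}, let the estimate be $\widehat\bh_k=\sqrt{1-\tau^2}\,\bh_k+\tau\mathbf v_k$, where $\mathbf v_k$ is an independent copy of $\bh_k$.

\begin{theorem}\label{th:ach}
Let $\bPhi$ be a multiple of the identity, and let $\tau<1$ and $p>0$. There are constants $A$, $S_0$, and $C$ with the following property. For every odd $K$, with $M=AK$ and coherence periods of length $T\ge M$, there is a transmitter with $S=S_0$, $\Lambda\le1$, and bit error rate at most $p$, such that
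\[
\cG=K,\qquad \Ec\le C\,\cG^{2/d}\ln^C(2\cG).
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:ach}.
\end{IEEEproof}

The precoder is one-bit MRT. In the plane it is an ordinary systolic array. In three dimensions it uses fast matrix multiplication, following an idea of Stout \cite{Stout}.

\subsection{Consequences for TPE Precoding and Energy Efficiency}

\begin{corollary}\label{cor:rate}
Fix $S$, $p<\frac12$, $P$, $R_0>0$, and upper bounds on $\Lambda$ and $\|\bPhi\|_2/\sigma^2$. Suppose that a transmitter delivers $R_0K$ bits per channel use to $K\ge2$ UTs, with bit error rate at most $p$ and average power at most $P$. For any $M$, its cost per channel use is at least
\[
c\,K^{1+2/d}/\ln^{6/d}K .
\]
If $d=2$, $M\ge K$, and the power is at most $PK/M$, the cost per channel use is at least $c\,MK/\ln^3M$.
\end{corollary}
\begin{IEEEproof}
The array gain is at least $cK$ in the first case and $cM$ in the second. Apply \eqref{eq:main} and multiply $\Ec$ by $R_0K$.
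\end{IEEEproof}

The TPE precoder of \cite{Mueller} sends
\[
\mathbf x=\sum_{\ell=0}^{J-1}\omega_\ell\,(\widehat\bH\widehat\bH\He)^\ell\,\widehat\bH\,\mathbf s ,
\]
where we have absorbed the normalization and power allocation into the coefficients $\omega_\ell$ and the symbols $\mathbf s$.

\begin{corollary}\label{cor:tpe}
Let $J$ be fixed, $M\ge K\ge2$, and $T\ge K$. Let the entries of $\widehat\bH$ and $\mathbf s$, and the coefficients, be fixed-point numbers with $\mathcal O(\ln M)$ bits. Then TPE precoding can be carried out with $S=\mathcal O(\ln M)$ at a cost of $MK^{2/d}\ln^{\mathcal O(1)}M$ per channel use.
\end{corollary}
\begin{IEEEproof}
Apply Lemma~\ref{lem:product} in Appendix~\ref{app:ach} to each of the $2J-1$ products. Loading costs $\mathcal O(MK\ln M)$ per period. Each output sample has $\mathcal O(\ln M)$ bits and fits in one register.
\end{IEEEproof}

Allowing $S$ and $\Lambda$ of order $\ln M$ changes Corollary~\ref{cor:rate} only by logarithmic factors. Hence, when $M/K$ is bounded, the cost of TPE precoding is within logarithmic factors of the least cost at which any transmitter can deliver a fixed rate per UT at fixed power.

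Next, let one unit of cost consume the energy $\mu$, so that the total energy per bit is $E_{\rm tot}=\Er+\mu\Ec$. Define $\chi=\sigma^2/(\mu\|\bPhi\|_2)$. This ratio is large when computation is cheap or the path loss is high.

\begin{corollary}\label{cor:ee}
Fix $S$, $p<\frac12$, and an upper bound on $\Lambda$. For $\chi\ge2$, every transmitter with bit error rate at most $p$, with any numbers of antennas and UTs, has
\[
E_{\rm tot}\ge c\,\mu\,\chi^{2/(d+2)}/\ln^3\chi .
\]
In the setting of Theorem~\ref{th:ach}, the value $E_{\rm tot}\le C\mu\,\chi^{2/(d+2)}\ln^C\chi$ is achieved with $M$ and $K$ of order $\chi^{d/(d+2)}$.
\end{corollary}
\begin{IEEEproof}
We have $E_{\rm tot}=\mu(\chi/\cG+\Ec)$. If $\Ec<\chi^{2/(d+2)}$, then \eqref{eq:main} gives $\cG\le C\chi^{d/(d+2)}\ln^3\chi$, which proves the lower bound. The upper bound follows from Theorem~\ref{th:ach}.
\end{IEEEproof}

In the plane, the minimum energy per bit is therefore essentially the geometric mean of the hop energy $\mu$ and the single-antenna radiated energy $\sigma^2/\|\bPhi\|_2$.

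\begin{remark}[Scope]
The results are scaling laws, and the constants are large. The bound \eqref{eq:main} is informative when the sum rate is large compared with the total signal-to-noise ratio. It does not address the cost of suppressing interference when the power grows in proportion to $K$. Data-dependent schedules and analog networks are outside Assumption~\ref{as:circuit}. If $\Lambda$ is unrestricted, then $1+\Lambda\le\Ec$ still gives a polynomial bound, but we do not claim that its exponent is tight.
\end{remark}

\section{Analysis of Arbitrary Transmitters}\label{sec:proof}
In this section we prove Theorem~\ref{th:main}. By scaling, we take $\sigma^2=\|\bPhi\|_2=1$.

We first remove the coherence periods from the notation. Stack the channel vectors of UT $k$ from all periods into one vector $\bh_k\in\mathbb C^{M'}$, and let $\bH=[\bh_1\,\cdots\,\bh_K]$. Let $\bX\in\mathbb C^{M'\times n}$ contain $\mathbf x(t)$ in column $t$, in the rows that belong to the period of $t$, and zeros elsewhere. Then UT $k$ observes the row vector
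\[
\by_k=\bh_k\He\bX+\mathbf n_k,\qquad \bh_k=\widetilde\bPhi^{1/2}\bz_k ,
\]
where the $\bz_k$ are independent and standard and $\|\widetilde\bPhi\|_2=1$.

Let $\theta=\ln2+p\ln p+(1-p)\ln(1-p)>0$, and set
\begin{equation}\label{eq:param}
L=64/\theta,\qquad \nu=\lceil\log_2(L\Ec)\rceil,\qquad a=\lceil LS(1+\Lambda)\rceil ,
\end{equation}
\[
b_j=a\,2^{jd},\qquad r_j=\lceil\sqrt{b_j}\,\rceil,\qquad j=0,\ldots,\nu .
\]
We may run the circuit many times with fresh data, channels, and seeds, resetting the registers in between. This does not change the bit error rate, $\Er$, $\Ec$, or $\Lambda$. We can thus assume that $N$ is at least $b_\nu$ times the number of nodes.

Until the last step of the proof we fix the value of the seed. We write $\mathcal E=\E\|\bX\|^2$ and
\[
\mathcal I=\sum_{i=1}^N I(w_i;\by_{k(i)}\mid\bH).
\]
Averaged over the seed, $\mathcal E$ equals $N\Er$. By Fano's inequality and the concavity of binary entropy, the average of $\mathcal I$ is at least $\theta N$.

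\subsection{Partition of the Circuit into Cells}
We combine a randomly shifted grid, as in \cite{Grover}, with a division of the schedule into segments, as in \cite{HongKung}.

Partition $\mathbb Z^d$ into nested cubes of side $2^j$, $j=0,\ldots,\nu$, all shifted by one vector that is uniform on $\{0,\ldots,2^\nu-1\}^d$. Let $F_j$ be the number of hops between different cubes of level $j$. A bar denotes the average over the shift. Each hop crosses a boundary of level $j$ with probability $2^{-j}$, so
\begin{equation}\label{eq:F}
\overline F_j\le2^{-j}\Ec N .
\end{equation}

The \emph{incoming bits} of a cube are its reads, its loads, and the hops that enter it from outside. For each cube of level $\nu$ that contains a node, cut the schedule into consecutive intervals with exactly $b_\nu$ incoming bits. The last interval may have fewer. A cube together with one of its intervals is a \emph{cell} of level $\nu$. Given a cell of level $j+1$, take each of its $2^d$ subcubes and cut the interval of the cell in the same way, with $b_j$ incoming bits per piece. The resulting cells of level $j$ are its \emph{children}.

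Let $m_j$ be the number of cells of level $j$. By construction,
\[
m_\nu b_\nu\le N+F_\nu+(1+\Lambda)N,\qquad m_jb_j\le m_{j+1}b_{j+1}+F_j+(1+\Lambda)N .
\]
With \eqref{eq:F}, this gives
\begin{equation}\label{eq:count}
\overline m_jb_j\le2N\big(2^{-j}\Ec+(\nu-j+1)(1+\Lambda)\big).
\end{equation}

Everything that happens in a cell $c$ of level $j$ is determined by its initial registers and its incoming bits. These make up at most $S2^{jd}+b_j\le2b_j$ bits. Let $\bX_c$ be the matrix of the samples emitted in $c$, with zeros elsewhere. Let $\cX_c$ be the set of values that $\bX_c$ takes as these bits range over all strings. Then
\begin{equation}\label{eq:size}
\ln|\cX_c|\le2r_j^2 .
\end{equation}
The set $\cX_c$ does not depend on the channel. Different cells of the same level emit disjoint sets of samples.

\subsection{Reduction to a Gaussian Extremal Problem}
The next lemma reduces the problem to $r_\nu$ cooperating UTs per cell.

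\begin{lemma}\label{lem:isolate}
For every shift and every $\lambda>0$,
\begin{equation}\label{eq:isolate}
\mathcal I\le3\big(F_\nu+S2^{\nu d}m_\nu\big)+\frac NL+(2+4Lr_\nu+\lambda)\,\mathcal E+\sum_{c}\Omega_c ,
\end{equation}
where the sum is over the cells of level $\nu$ and
\[
\Omega_c=\E\max_{\cK,\ \bX\in\cX_c}\big[\,2\ip{\bX}{\bG_\cK\bZ}-\lambda\|\bX\|^2\big].
\]
Here $\bG\in\mathbb C^{M'\times b_\nu}$ and $\bZ\in\mathbb C^{r_\nu\times n}$ are independent and standard, and $\bG_\cK$ ranges over the submatrices formed by $r_\nu$ columns of $\bG$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:isolate}.
\end{IEEEproof}

A direct estimate of $\Omega_c$ is too weak, because a cell might use all its channel knowledge to beamform to a single UT. That strategy is expensive at small length scales, where the signal must be fanned out to many antennas. To capture all scales, we define, for a finite set $\cX$ of $M'\times n$ matrices,
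\begin{equation}
\Psi_r(\cX;\alpha,\lambda)=\E\max_{\bX\in\cX}\big[\,\alpha\ip{\bX}{\bG\bZ}-\lambda\|\bX\|^2\big],
\end{equation}
where $\bG\in\mathbb C^{M'\times r}$ and $\bZ\in\mathbb C^{r\times n}$ are independent and standard. Each element of $\cX_c$ is a sum of elements of the sets $\cX_{c'}$ of the children, with disjoint supports. Therefore
\begin{equation}\label{eq:subadd}
\Psi_r(\cX_c;\alpha,\lambda)\le\sum_{c'\text{ child of }c}\Psi_r(\cX_{c'};\alpha,\lambda).
\end{equation}
The following lemma lets us lower $r$ at each level, at almost no loss in $\alpha$.

\begin{lemma}\label{lem:rank}
Let $\ln|\cX|\le2r^2$ and $\alpha,\lambda>0$. The following bounds hold with an absolute constant $C$.
\begin{enumerate}
\item $\Psi_r(\cX;\alpha,\lambda)\le C\alpha^2r^4/\lambda$.
\item If $q$ is an integer with $r/6\le q\le r$, and $0<\varepsilon\le1$ and $0<\eta<\lambda$, then
\[
\Psi_r(\cX;\alpha,\lambda)\le\Psi_q\big(\cX;(1+\varepsilon)\alpha,\lambda-\eta\big)+\frac{C\alpha^2r^3}{\varepsilon\eta}.
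\]
\item If $\bG$ is standard with $b\ge r$ columns and $\cK$ ranges over sets of $r$ columns, then
\[
\E\max_{\cK,\ \bX\in\cX}\big[\alpha\ip{\bX}{\bG_\cK\bZ}-\lambda\|\bX\|^2\big]\le\Psi_r\big(\cX;\sqrt2\alpha,\lambda/2\big)+\frac{C\alpha^2r^3\ln(2b)}{\lambda}.
\]
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:rank}.
\end{IEEEproof}

\subsection{Induction over the Scales}
We now complete the proof of Theorem~\ref{th:main}. By \eqref{eq:size}, Lemma~\ref{lem:rank} applies to each cell of level $j$ with $r=r_j$. Also $r_j/6\le r_{j-1}\le r_j$, since $d\le3$.

Apply part 3 to each $\Omega_c$. Then, for $j=\nu,\ldots,1$, apply part 2 with $q=r_{j-1}$, $\varepsilon=1/\nu$, and $\eta=\lambda/(4\nu)$, and pass to the children by \eqref{eq:subadd}. Throughout, the parameter $\alpha$ stays below $2\sqrt2\,e<8$, and the quadratic penalty stays at least $\lambda/4$. Finally, apply part 1 at level $0$. We obtain
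\begin{equation}\label{eq:Omega}
\sum_c\Omega_c\le\frac C\lambda\Big[\big(\nu^2+\ln(2b_\nu)\big)\sum_{j=0}^{\nu}m_jr_j^3+m_0r_0^4\Big].
\end{equation}

We average over the shift. We have $r_j^3\le8\sqrt a\,2^{jd/2}b_j$, $d\ge2$, and $1+\Lambda\le\Ec\le2^\nu$. Thus \eqref{eq:count} gives
\[
\sum_{j=0}^\nu\overline m_jr_j^3\le C\nu\sqrt a\,(1+\Lambda)\,2^{\nu d/2}N,\qquad
\overline m_0r_0^4\le C\nu\,a\,2^\nu N .
\]
Let
\[
\Xi=S(1+\Lambda)^{3/2}\Ec^{d/2}\ln^3(2S\Ec).
\]
From here on, constants may depend on $p$. By \eqref{eq:param}, both $\nu$ and $\ln(2b_\nu)$ are at most $C\ln(2S\Ec)$. Hence the average of the right-hand side of \eqref{eq:Omega} is at most $C_1\Xi N/\lambda$ for a constant $C_1$. Also $2+4Lr_\nu\le C\Xi$.

By \eqref{eq:F} and \eqref{eq:count},
\[
\overline F_\nu\le N/L,\qquad S2^{\nu d}\,\overline m_\nu=\frac Sa\,\overline m_\nu b_\nu\le4N/L .
\]
So the first two terms of \eqref{eq:isolate} average to at most $16N/L=\theta N/4$. Choose $\lambda=4C_1\Xi/\theta$, and average \eqref{eq:isolate} over the shift and the seed. This gives
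\[
\theta N\le\frac{\theta N}{4}+C\,\Xi\,N\Er+\frac{\theta N}{4}.
\]
Hence $\cG=1/\Er\le C\Xi$, which is \eqref{eq:main}. \hfill$\blacksquare$

\section{Conclusion}
We have shown that a digital transmitter must pay for array gain with data movement, whatever code and algorithm it uses. With bounded channel information per data bit, a gain $\cG$ costs $\cG$ hops per bit in the plane and $\cG^{2/3}$ in space, up to logarithmic factors. The per-symbol term in the usual power consumption models is thus a property of the problem, and TPE precoding attains the optimal exponent. In the plane, fast matrix multiplication cannot lower this exponent. The exact logarithmic factors, data-dependent schedules, and the regime of very high transmit power remain open.

\appendices

\section{Useful Lemmas}\label{app:lemmas}
We use three published results. The first and third are stated for complex standard vectors.

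\begin{lemma}[Talagrand \cite{Talagrand}]\label{lem:T2}
Every random vector $\mathbf y$ in $\mathbb C^m$ can be coupled with a standard vector $\bz$ so that $\E\|\mathbf y-\bz\|^2\le D(P_{\mathbf y}\|\gamma)$.
\end{lemma}

\begin{lemma}[Sudakov--Fernique inequality with drift \cite{Vitale00}]\label{lem:SF}
Let $(A_i)$ and $(B_i)$ be finite centered real Gaussian families with $\E(A_i-A_j)^2\le\E(B_i-B_j)^2$ for all $i,j$. Then $\E\max_i(A_i+a_i)\le\E\max_i(B_i+a_i)$ for all real numbers $a_i$.
\end{lemma}

\begin{lemma}[Gaussian concentration \cite{BLM}]\label{lem:conc}
Let $f_1,\ldots,f_m$ be real $1$-Lipschitz functions of a standard array, with means at most $M_0\ge0$. Then $\Pr(f_i>M_0+t)\le e^{-t^2}$ for $t\ge0$. By the union bound,
\[
\E\big(\max_if_i\big)_+^2\le2M_0^2+2(1+\ln m).
\]
\end{lemma}

The next bound is an information-theoretic form of Vitale's inequality for the Wills functional \cite{Vitale96}. See \cite{Bai} for related uses of optimal transport.

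\begin{lemma}\label{lem:width}
Let $\mathbf a$ be a random vector with finitely many values, and let $\mathbf y=\mathbf a+\mathbf n$, where $\mathbf n$ is standard and independent of $\mathbf a$. Then $\mathbf a$ can be coupled with a standard vector $\bz$ so that $I(\mathbf a;\mathbf y)\le2\,\E\ip{\mathbf a}{\bz}$.
\end{lemma}
\begin{IEEEproof}
We have $I(\mathbf a;\mathbf y)=\E[2\ip{\mathbf a}{\mathbf y}-\|\mathbf a\|^2]-D(P_{\mathbf y}\|\gamma)$. Couple $\bz$ to $\mathbf y$ by Lemma~\ref{lem:T2}. Then
\[
I(\mathbf a;\mathbf y)\le\E\big[2\ip{\mathbf a}{\mathbf y}-\|\mathbf a\|^2-\|\mathbf y-\bz\|^2\big]
=2\,\E\ip{\mathbf a}{\bz}-\E\|\mathbf y-\bz-\mathbf a\|^2 ,
\]
and the last term can be dropped.
\end{IEEEproof}

The last lemma is a matrix variant of Chevet's inequality \cite{Chevet}. It says that a Gaussian matrix, restricted to an adaptively chosen subspace, can be replaced by a fresh Gaussian matrix. The error is measured in the nuclear norm.

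\begin{lemma}\label{lem:chevet}
Let $\bG\in\mathbb C^{m\times r}$ be standard, and let $\mathcal V$ be a nonempty compact set of $r\times q$ frames. Let $(\bT_i,a_i)$ be a finite family in $\mathbb C^{m\times q}\times\mathbb R$, and let $0<\varepsilon\le1$. Then
\[
\E\max_{i,\ \bV\in\mathcal V}\big[\ip{\bT_i}{\bG\bV}+a_i\big]
\le\E\max_i\Big[\sqrt{1+\varepsilon}\,\ip{\bT_i}{\bG'}+a_i+\frac{2\Gamma}{\sqrt\varepsilon}\|\bT_i\|_*\Big],
\]
where $\bG'\in\mathbb C^{m\times q}$ is standard and $\Gamma\ge0$ is independent of $\bG'$. The law of $\Gamma$ depends only on $\mathcal V$, and $\E\Gamma^2\le Cr$. If $\mathcal V$ consists of the frames that select $q$ of the $r$ coordinates, then $\E\Gamma^2\le Cq\ln(2r)$.
\end{lemma}
\begin{IEEEproof}
Let $\bR_i=(\bT_i\He\bT_i)^{1/2}$. For two indices $(i,\bV)$ and $(j,\bV')$, write
\[
\bT_i\bV\He-\bT_j\bV'^{\mathrm H}=(\bT_i-\bT_j)\bV\He+\bT_j(\bV-\bV')\He .
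\]
The first term has norm $\|\bT_i-\bT_j\|$. The second has norm
\[
\|(\bV-\bV')\bR_j\|\le\|\bV\bR_i-\bV'\bR_j\|+\|\bR_i-\bR_j\| .
\]
Using $(x+y)^2\le(1+\varepsilon)x^2+(2/\varepsilon)y^2$, we get
\[
\|\bT_i\bV\He-\bT_j\bV'^{\mathrm H}\|^2\le(1+\varepsilon)\|\bT_i-\bT_j\|^2
+\frac4\varepsilon\big(\|\bV\bR_i-\bV'\bR_j\|^2+\|\bR_i-\bR_j\|^2\big).
\]
Let $\bG'$, $\bG_1\in\mathbb C^{r\times q}$, and $\bG_2\in\mathbb C^{q\times q}$ be independent and standard. By the last display, the increments of $\ip{\bT_i}{\bG\bV}=\ip{\bT_i\bV\He}{\bG}$ are dominated by those of
\[
\sqrt{1+\varepsilon}\,\ip{\bT_i}{\bG'}+\frac2{\sqrt\varepsilon}\big(\ip{\bV\bR_i}{\bG_1}+\ip{\bR_i}{\bG_2}\big).
\]
Apply Lemma~\ref{lem:SF}, which extends to compact $\mathcal V$ by continuity. Since $\|\bR_i\|_*=\|\bT_i\|_*$, the sum in parentheses is at most $\Gamma\|\bT_i\|_*$, where
\[
\Gamma=\max_{\bV\in\mathcal V}\|\bV\He\bG_1\|_2+\|\bG_2\|_2 .
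\]
A standard matrix with at most $r$ rows and columns has expected spectral norm at most $C\sqrt r$. Lemma~\ref{lem:conc} now gives both moment bounds. In the second case it is applied to at most $r^q$ submatrices of size $q\times q$.
\end{IEEEproof}

\section{Proof of Lemma~\ref{lem:isolate}}\label{app:isolate}
All cells in this appendix have level $\nu$, and we write $r=r_\nu$. Let $W$ be the string of all data bits. Let $W_c$ be those read in cell $c$, and let $W_{ck}$ be those among them that are addressed to UT $k$. The length of $W_c$ is $|W_c|\le b_\nu$.

\subsection{Isolation of the Cells}
Let $\Pi$ consist of the bits that hop between different cubes, together with the initial registers of all cells. Then
\begin{equation}\label{eq:Pi}
\ent(\Pi)\le F_\nu+S2^{\nu d}m_\nu .
\end{equation}
Let $U_c$ consist of the bits loaded in $c$ and the part of $\Pi$ that $c$ receives or produces. That part comprises its initial registers, the hops that enter or leave it, and the initial registers of the next cell of the same cube, if there is one.

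The variable $U_c$ is a function of $(\bH,\Pi)$. It is also determined by the initial registers and incoming bits of $c$, so $\ent(U_c)\le2r^2$. Moreover, $\bX_c$ is a function of $(U_c,W_c)$.

Fix $\bH$ and a possible value $\pi$ of $\Pi$. By induction along the schedule, $\Pi=\pi$ holds if and only if every cell, run on its own data and on the inputs specified by $(\bH,\pi)$, produces the outputs specified by $\pi$. This is the rectangle property of communication complexity \cite{KN}. It follows that, given $(\bH,\Pi)$, the strings $W_c$ are independent, and each is uniform on a set that depends only on $U_c$.

We use a subscript $u$ for quantities computed under this law of $W_c$ when $U_c=u$. Define
\[
\Delta_c(u)=|W_c|\ln2-\ent_u(W_c),\qquad
i_{ck}(u,\bh)=I_u\big(W_{ck};\bh\He\bX_c+\mathbf n\big),
\]
where $\bh$ is a fixed vector and $\mathbf n$ is standard noise. Since $W$ is independent of $\bH$,
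\begin{equation}\label{eq:def}
\sum_c\E\Delta_c(U_c)=I(W;\Pi\mid\bH)\le\ent(\Pi).
\end{equation}

Give UT $k$ the variable $\Pi$ and the data of all cells other than $c$. It can then subtract the signals of those cells. Therefore
\[
\ent(W_{ck}\mid\by_k,\bH)\ge\E\big[\ent_{U_c}(W_{ck})-i_{ck}(U_c,\bh_k)\big].
\]
We have $\mathcal I\le N\ln2-\sum_{c,k}\ent(W_{ck}\mid\by_k,\bH)$ and $\sum_k\ent_u(W_{ck})\ge\ent_u(W_c)$. With \eqref{eq:def}, this gives
\begin{equation}\label{eq:split}
\mathcal I\le\ent(\Pi)+\sum_{c,k}\E\,i_{ck}(U_c,\bh_k).
\end{equation}

We will also use the following fact. For any observation $O$, subadditivity of entropy gives
\begin{equation}\label{eq:common}
\sum_kI_u(W_{ck};O)\le|W_c|\ln2-\ent_u(W_c\mid O)=I_u(W_c;O)+\Delta_c(u).
\end{equation}

Now fix a cell $c$. At most $b_\nu$ UTs have data in $c$. Consider only these, and add fictitious UTs, with independent channels and no data, until there are exactly $b_\nu$. Let
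\[
\kappa_k(u)=D(P_{\bz_k\mid U_c=u}\,\|\,\gamma),\qquad \iota(u)=-\ln\Pr(U_c=u).
\]
The $\bz_k$ are independent. Given $U_c=u$, their joint density with respect to their prior is at most $e^{\iota(u)}$. Hence $\sum_k\kappa_k(u)\le\iota(u)$.

Call the $r$ UTs with the largest $\kappa_k(u)$ \emph{heavy}, and the others \emph{light}. Every light UT has $\kappa_k(u)\le\iota(u)/r$.

\subsection{The Light UTs}
As in Sato's bound \cite{Sato}, we use the fact that each term of \eqref{eq:split} depends only on the channel law of one UT. We compare all light UTs with one common virtual receiver.

Let $g=2Lr$. For a vector $\bz'$, let $O(\bz')$ be the pair
\[
(\widetilde\bPhi^{1/2}\bz')\He\bX_c+\mathbf n',\qquad \bX_c+\mathbf N',
\]
where $\mathbf n'$ and $\mathbf N'$ have independent complex Gaussian entries of variance $1/2$ and $1/(2g)$, respectively.

Suppose that $\|\bz_k-\bz'\|^2\le g$. Multiply the second component on the left by $(\widetilde\bPhi^{1/2}(\bz_k-\bz'))\He$ and add the first component. The result is $\bh_k\He\bX_c$ plus white Gaussian noise of variance at most one. By data processing, $i_{ck}(u,\bh_k)\le I_u(W_{ck};O(\bz'))$.

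Given $U_c=u$, Lemma~\ref{lem:T2} couples $\bz_k$ with a standard vector $\bz'$ so that $\E\|\bz_k-\bz'\|^2\le\kappa_k(u)$. For a light UT, Markov's inequality then gives
\[
\E[\,i_{ck}(u,\bh_k)\mid U_c=u\,]\le\E_{\bz'\sim\gamma}\,I_u(W_{ck};O(\bz'))+\frac{\iota(u)}{rg}\,|W_{ck}| .
\]
The law of $\bz'$ is now the same for all $k$, so we can sum by \eqref{eq:common}.

The information carried by a Gaussian channel is at most the signal energy divided by the noise variance. Since $\|\widetilde\bPhi\|_2=1$,
\[
\E_{\bz'\sim\gamma}I_u(W_c;O(\bz'))\le(2+2g)\,\E_u\|\bX_c\|^2 .
\]
Also $\E\,\iota(U_c)=\ent(U_c)\le2r^2$. Hence
\begin{equation}\label{eq:light}
\E\sum_{k\text{ light}}i_{ck}(U_c,\bh_k)\le(2+4Lr)\,\E\|\bX_c\|^2+\E\Delta_c(U_c)+\frac{|W_c|}{L}.
\end{equation}

\subsection{The Heavy UTs}
Fix $u$ and the channels, and let $\cK$ be the set of heavy UTs. Apply \eqref{eq:common} to their joint observation $\bH_\cK\He\bX_c+\mathbf N$, where $\mathbf N$ is standard. By Lemma~\ref{lem:width}, there is a coupling of $\bX_c$ with a standard $\bZ\in\mathbb C^{r\times n}$ such that
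\begin{align*}
\sum_{k\in\cK}i_{ck}(u,\bh_k)&\le\Delta_c(u)+2\,\E_u\ip{\bX_c}{\bH_\cK\bZ}\\
&\le\Delta_c(u)+\lambda\,\E_u\|\bX_c\|^2+\E_{\bZ}\max_{\cK',\ \bX\in\cX_c}\big[2\ip{\bX}{\bH_{\cK'}\bZ}-\lambda\|\bX\|^2\big].
\end{align*}
Here $\cK'$ ranges over all sets of $r$ of the $b_\nu$ UTs.

The last term does not depend on $u$, and it is convex in the channel matrix. Add to each column an independent $\mathcal{CN}(\mathbf 0,\mathbf I-\widetilde\bPhi)$ vector. This makes the matrix standard and, by Jensen's inequality, does not decrease the expectation. Hence
\begin{equation}\label{eq:heavy}
\E\sum_{k\text{ heavy}}i_{ck}(U_c,\bh_k)\le\E\Delta_c(U_c)+\lambda\,\E\|\bX_c\|^2+\Omega_c .
\end{equation}

Insert \eqref{eq:light} and \eqref{eq:heavy} into \eqref{eq:split}. Then use \eqref{eq:Pi}, \eqref{eq:def}, and the identities $\sum_c\E\|\bX_c\|^2=\mathcal E$ and $\sum_c|W_c|=N$. This proves \eqref{eq:isolate}.

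\section{Proof of Lemma~\ref{lem:rank}}\label{app:rank}
Replacing $\cX$ by $\alpha\cX$, and $(\lambda,\eta)$ by $(\lambda,\eta)/\alpha^2$, we may assume that $\alpha=1$. Maxima of ratios below are taken over nonzero denominators. We repeatedly use
\begin{equation}\label{eq:young}
\xi\|\bX\|\le\delta\|\bX\|^2+\xi^2/(4\delta),\qquad\delta>0 .
\end{equation}

We need two preliminary estimates. First, let $\bG$ be standard with at most $r$ columns, and let
\[
\beta(\bG)=\max_{\bX\in\cX}\|\bG\He\bX\|_*/\|\bX\| .
\]
Each ratio is $1$-Lipschitz in $\bG$, because $\|\mathbf A\mathbf B\|_*\le\|\mathbf A\|\|\mathbf B\|$. Its mean is at most $r$, because $\|\bG\He\bX\|_*\le\sqrt r\,\|\bG\He\bX\|$. By Lemma~\ref{lem:conc},
\begin{equation}\label{eq:beta}
\E\beta(\bG)^2\le Cr^2 .
\end{equation}
The same bound holds for $\beta'(\bZ)=\max_{\bX}\|\bX\bZ\He\|_*/\|\bX\|$ when $\bZ$ is standard with at most $r$ rows.

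Second, for any matrices $\mathbf D_\bX$, $\bX\in\cX$, that are independent of $\bZ$, Lemma~\ref{lem:conc} gives
\begin{equation}\label{eq:zeta}
\E_\bZ\Big(\max_{\bX}\ip{\mathbf D_\bX}{\bZ}/\|\mathbf D_\bX\|\Big)_+^2\le Cr^2 .
\end{equation}

\subsection{Proof of Part 1}
We have $\ip{\bX}{\bG\bZ}=\ip{\bG\He\bX}{\bZ}$ and $\|\bG\He\bX\|\le\beta(\bG)\|\bX\|$. By \eqref{eq:beta} and \eqref{eq:zeta}, $\ip{\bX}{\bG\bZ}\le\xi\|\bX\|$ for all $\bX\in\cX$, where $\E\xi^2\le Cr^4$. Apply \eqref{eq:young} with $\delta=\lambda$.

\subsection{Proof of Part 2}
We make three replacements. Each produces an error of the form $\xi\|\bX\|$ with $\E\xi^2\le Cr^3/\varepsilon$. By \eqref{eq:young} with $\delta=\eta/3$, each therefore lowers the penalty by $\eta/3$ and adds at most $Cr^3/(\varepsilon\eta)$.

\emph{Step 1: Restriction to a subspace.} Write $\bX=\bX_{\rm top}+\bX_{\rm tail}$, where $\bX_{\rm top}$ is a best approximation of rank at most $q$. Then $\|\bX_{\rm tail}\|_2\le\|\bX\|/\sqrt q$.

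Choose an $r\times q$ frame $\bV_\bX$, depending only on $\bX$ and $\bG$, whose span contains the columns of $\bG\He\bX_{\rm top}$. Let
\[
\bT_\bX=\bV_\bX\He\bG\He\bX,\qquad \mathbf D_\bX=(\mathbf I-\bV_\bX\bV_\bX\He)\bG\He\bX .
\]
Then
\[
\ip{\bX}{\bG\bZ}=\ip{\bT_\bX}{\bV_\bX\He\bZ}+\ip{\mathbf D_\bX}{\bZ},\qquad\|\mathbf D_\bX\|\le\|\bG\He\bX_{\rm tail}\| .
\]
The function $\bG\mapsto\sqrt q\,\|\bG\He\bX_{\rm tail}\|/\|\bX\|$ is $1$-Lipschitz, with mean at most $\sqrt{qr}$. By Lemma~\ref{lem:conc} and $q\ge r/6$,
\[
\E\max_\bX\|\mathbf D_\bX\|^2/\|\bX\|^2\le C(r+r^2/q)\le Cr .
\]
With \eqref{eq:zeta}, this shows that $\ip{\mathbf D_\bX}{\bZ}\le\xi\|\bX\|$ for all $\bX$, where $\E\xi^2\le Cr^3$. We are left with the term $\ip{\bT_\bX}{\bV_\bX\He\bZ}$.

\emph{Step 2: Replacement of $\bZ$.} Condition on $\bG$. We have $\ip{\bT_\bX}{\bV_\bX\He\bZ}=\ip{\bT_\bX\He}{\bZ\He\bV_\bX}$. Apply Lemma~\ref{lem:chevet} to the matrix $\bZ\He$, the family $\bT_\bX\He$, and the set of all $r\times q$ frames. The term is replaced by $\sqrt{1+\varepsilon}\,\ip{\bT_\bX}{\bZ'}$, where $\bZ'\in\mathbb C^{q\times n}$ is standard and independent of $\bG$. The error is at most
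\[
\frac{2\Gamma}{\sqrt\varepsilon}\|\bT_\bX\|_*\le\frac{2\Gamma\beta(\bG)}{\sqrt\varepsilon}\|\bX\| .
\]
Since $\Gamma$ is independent of $\bG$, the factor in front of $\|\bX\|$ has second moment at most $Cr^3/\varepsilon$.

\emph{Step 3: Replacement of $\bG$.} Condition on $\bZ'$. We have $\ip{\bT_\bX}{\bZ'}=\ip{\bX\bZ'^{\mathrm H}}{\bG\bV_\bX}$. Bound this by its maximum over all frames, and apply Lemma~\ref{lem:chevet} to the family $\sqrt{1+\varepsilon}\,\bX\bZ'^{\mathrm H}$. The term is replaced by
\[
(1+\varepsilon)\ip{\bX\bZ'^{\mathrm H}}{\bG'}=(1+\varepsilon)\ip{\bX}{\bG'\bZ'},
\]
where $\bG'\in\mathbb C^{M'\times q}$ is standard and independent of $\bZ'$. The error is at most $C\varepsilon^{-1/2}\Gamma\beta'(\bZ')\|\bX\|$. The factor in front of $\|\bX\|$ again has second moment at most $Cr^3/\varepsilon$.

After the three steps, the remaining expectation is $\Psi_q(\cX;1+\varepsilon,\lambda-\eta)$. This proves part 2.

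\subsection{Proof of Part 3}
Condition on $\bZ$ and write $\ip{\bX}{\bG_\cK\bZ}=\ip{\bX\bZ\He}{\bG\bV_\cK}$, where the frame $\bV_\cK$ selects the columns in $\cK$. Apply Lemma~\ref{lem:chevet} with $\varepsilon=1$ and these frames. The term is replaced by $\sqrt2\,\ip{\bX}{\bG'\bZ}$, with an error of at most $2\Gamma\beta'(\bZ)\|\bX\|$. Here $\E[\Gamma^2\beta'(\bZ)^2]\le Cr^3\ln(2b)$. Apply \eqref{eq:young} with $\delta=\lambda/2$.

\section{Proof of Theorem~\ref{th:ach}}\label{app:ach}
We first bound the cost of matrix products on the grid. The planar construction is classical, and the spatial one is a sequential version of that in \cite{Stout}.

\begin{lemma}\label{lem:product}
Let $M\ge K$, and let an $M\times K$ matrix be stored in the circuit, with entries whose real and imaginary parts are $w$-bit integers. The matrix, or its conjugate transpose, can be applied exactly to $K$ vectors with such entries at a cost of
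\[
MK^{1+2/d}\,(w+\ln 2M)^{\mathcal O(1)},
\]
using registers of constant size.
\end{lemma}
\begin{IEEEproof}
We use words of $w'=\mathcal O(w+\ln2M)$ bits. Group the nodes into cubical processors of $w'^{\,\mathcal O(1)}$ nodes each. A processor stores a constant number of words. It can perform an arithmetic operation, by simulating a Boolean circuit, or pass a word to a neighbor, at a cost of $w'^{\,\mathcal O(1)}$. It is enough to count these word operations.

For $d=2$, store the matrix in an $M\times K$ array of processors. Pass each input entry along its column and each partial sum along its row. For the conjugate transpose, exchange the two roles. This takes $\mathcal O(MK)$ word operations per vector.

For $d=3$, first let $M=K$. By \cite{Schoenhage}, there is a bilinear algorithm with rational coefficients that multiplies $k_0\times k_0$ matrices with $\rho_0<k_0^{8/3}$ products, for some constant $k_0$. Pad $K$ to a power of $k_0$, and apply the algorithm recursively. After clearing denominators, the words grow by a constant number of bits per level.

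Store the matrices of size $K$ in a cube of side $\mathcal O(K^{2/3})$, next to the cube used by the next level of the recursion. Solve the $\rho_0$ subproblems one after another in that smaller cube. Forming their inputs and accumulating their outputs moves $\mathcal O(K^2)$ words over distances $\mathcal O(K^{2/3})$. The number of word operations thus satisfies
\[
f(K)\le\rho_0f(K/k_0)+\mathcal O(K^{8/3}),
\]
so $f(K)=\mathcal O(K^{8/3})$.

For general $M$, place $\lceil M/K\rceil$ such units in a row. Pass the inputs, or the partial sums, from each unit to the next. This takes $\mathcal O(K^{8/3})$ further operations per unit.
\end{IEEEproof}

To prove the theorem, normalize so that $\bPhi=\mathbf I$ and $\sigma^2=1$. In each period, load the $MK$ signs $g_{mk}=\sign\operatorname{Re}\widehat h_{mk}$. In each channel use, read one data bit $s_k\in\{\pm1\}$ per UT and send
\[
x_m=\frac1{\sqrt M}\,\sign\Big(\sum_{k=1}^Kg_{mk}s_k\Big),\qquad m=1,\ldots,M .
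\]
The sum is never zero, since $K$ is odd. We have $\|\mathbf x\|^2=1$, so $\cG=K$. Also $\Lambda=M/T\le1$.

Process the channel uses of a period in batches of $K$, padding the last batch. By Lemma~\ref{lem:product}, the cost per data bit is $MK^{2/d-1}\ln^{\mathcal O(1)}(2M)$. Since $M=AK$, this is the claimed bound on $\Ec$.

UT $k$ decides on the sign of $\operatorname{Re}y_k$. Given the data, $s_k\operatorname{Re}y_k$ is the sum of the noise and $M$ independent terms $s_k\operatorname{Re}(h_{mk})\,x_m$. Its variance is at most $\frac12+\frac12=1$.

The sample $x_m$ depends on $g_{mk}$ only when the other $K-1$ signs in its sum cancel. This has probability
\[
2^{-(K-1)}\binom{K-1}{(K-1)/2}\ge\frac1{\sqrt{2K}} .
\]
In that case $s_kx_m=g_{mk}/\sqrt M$, and $\E[\operatorname{Re}(h_{mk})\,g_{mk}]=\sqrt{(1-\tau^2)/\pi}$. Otherwise the term has zero mean. Hence
\[
\E[s_k\operatorname{Re}y_k]\ge\sqrt{\frac{A(1-\tau^2)}{2\pi}} .
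\]
By Chebyshev's inequality, the bit error rate is at most $2\pi/(A(1-\tau^2))$. This is at most $p$ for a sufficiently large integer $A$.

\end{document}
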